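\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{paralist}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\def\eps{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Rl}{R_\ell}

\title{Exponential improvements for list Ramsey numbers of triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The list Ramsey number $\Rl(K_3,k)$ is the least $n$ for which lists of $k$ colors can be placed on the edges of $K_n$ so that every coloring from the lists has a monochromatic triangle. Alon, Buci\'c, Kalvari, Kuperwasser and Szab\'o proved that it is at most $(4+o(1))^k$. Fox, He, Luo and Xu proved that it is at least $2^k/\ee$, and asked for its exponential growth rate. We show that neither bound gives the right rate: for all large $k$,
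\[
2.087^k\le \Rl(K_3,k)\le 3.27^k .
\]
We also confirm a conjecture of Fox, He, Luo and Xu on list colorings whose color classes have bounded chromatic number. The upper bound comes from an iterated multi-color container argument, and the lower bound from random blow-ups of the five-cycle.
\end{abstract}

\section{Introduction}

The Ramsey number $R(H,k)$ is the least $n$ such that every $k$-coloring of the edges of $K_n$ contains a monochromatic copy of $H$. The case of the triangle goes back to Schur~\cite{Schur}, whose argument gives $R(K_3,k)=O(k!)$. For more than a century only exponential lower bounds were known. In 2026 a construction of OpenAI showed that the growth is superexponential, and Steiner~\cite{Steiner} extended this to all odd cycles. This paper concerns the list coloring version of the problem, in which the growth is exponential and the question is to find the base.

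\subsection{List Ramsey numbers in various settings}

\begin{defi}[List Ramsey number]
A \emph{$k$-list assignment} $L$ on $K_n$ gives each edge $e$ a set $L(e)$ of $k$ colors. An \emph{$L$-coloring} gives each edge a color from its own list. The \emph{list Ramsey number} $\Rl(H,k)$ is the least $n$ for which there is a $k$-list assignment $L$ on $K_n$ such that every $L$-coloring contains a monochromatic copy of $H$. For a family $\mathcal H$ of graphs, $\Rl(\mathcal H,k)$ is defined by asking for a monochromatic copy of some member of $\mathcal H$.
\end{defi}

Equal lists show that $\Rl(H,k)\le R(H,k)$. The systematic study of these numbers was begun by Alon, Buci\'c, Kalvari, Kuperwasser and Szab\'o~\cite{ABKKS}. They found that the two parameters differ by at most one for stars, but can be far apart for matchings and for complete hypergraphs. Zhao, Mao and Zhou~\cite{ZMZ} treated star-like trees, and Kuperwasser and Samotij~\cite{KS} located the threshold for the list Ramsey property in random graphs. For a fixed $r$-uniform hypergraph $H$, the upper bound in~\cite{ABKKS} and a lower bound of Fox, He, Luo and Xu~\cite{FHLX} together show that $\Rl(H,k)$ is exponential in $k$ exactly when $H$ is not $r$-partite.

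\subsection{List Ramsey numbers of triangles}

For the triangle, these two general results read as follows.

\begin{thm}{\rm (\cite[Theorem 6]{ABKKS}).}\label{thm:oldupper}
As $k\to\infty$, we have $\Rl(K_3,k)\le(4+o(1))^k$.
\end{thm}

\begin{thm}{\rm (\cite[Theorem 2]{FHLX}).}\label{thm:oldlower}
For every $k\ge1$, we have $\Rl(K_3,k)\ge 2^k/\ee$.
\end{thm}

Both constants come from Mantel's theorem. If each color is assigned a random complete bipartite graph, then an edge lies in none of the $k$ graphs of its list with probability $2^{-k}$, and the local lemma gives Theorem~\ref{thm:oldlower}. For Theorem~\ref{thm:oldupper} the lists are random. The hypergraph container method~\cite{BMS,ST} places each color class in a graph of density at most $1/2+o(1)$ that is described by about $n^{3/2}$ bits, and a union bound succeeds once $2^{-k}n^2$ exceeds $n^{3/2}$.

Fox, He, Luo and Xu~\cite{FHLX} asked for the limit of $\Rl(H,k)^{1/k}$, and singled out the case $H=K_3$. To our knowledge, neither of the bounds $2$ and $4$ has been improved since. They also considered the family $\mathcal H_s$ of all graphs with chromatic number greater than $s$. They proved that $s^k/\ee\le\Rl(\mathcal H_s,k)\le s^k+1$, and conjectured that the upper bound is exact.

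\subsection{Our results}

For $0<x\le1$, define
\begin{equation}\label{eq:beta}
\rho(x):=1-2^{-1/(2x)},\qquad\text{and let}\qquad
\beta:=2\exp\left(\int_{1/2}^1\log\frac1{\rho(x)}\,dx\right)=3.269\ldots.
\end{equation}
Our first main result lowers the base in Theorem~\ref{thm:oldupper}.

\begin{thm}\label{thm:upper}
As $k\to\infty$, we have $\Rl(K_3,k)\le(\beta+o(1))^k$.
\end{thm}

Now we turn to lower bounds. We first observe that the conjecture on $\mathcal H_s$ has a short greedy proof.

\begin{prop}\label{prop:family}
For all integers $s\ge2$ and $k\ge1$, we have $\Rl(\mathcal H_s,k)=s^k+1$.
\end{prop}

Thus bipartite color classes suffice for all lists exactly when $n\le 2^k$. For equal lists one gets further by letting two colors share a blow-up of $K_5$. This is not available for general lists, since the two colors need not appear together. Our second main result shows that one can pass $2^k$ nevertheless. Let $\lambda=2.394\ldots$ be the real root of $\lambda^3=\lambda^2+8$, and let
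\[
\alpha:=5/\lambda=2.087\ldots.
\]

\begin{thm}\label{thm:lower}
For all sufficiently large $k$, we have $\Rl(K_3,k)>\alpha^k\exp(-k^{2/3})$.
\end{thm}

\begin{cor}\label{cor:main}
For all sufficiently large $k$, we have $2.087^k\le\Rl(K_3,k)\le3.27^k$.
\end{cor}

In particular, the growth rate asked for in~\cite{FHLX} is neither $2$ nor $4$. We do not determine the rate, and we do not prove that the limit exists.

Section~2 contains the container lemma and some standard tools. Theorem~\ref{thm:upper} is proved in Section~3, and Proposition~\ref{prop:family} and Theorem~\ref{thm:lower} are proved in Section~4. Section~5 lists some remaining questions. All logarithms are natural.

\section{Notation and preliminaries}

\subsection{Notation and standard estimates}

We write $[n]:=\{1,\dots,n\}$ and identify a graph with its edge set. For a graph $C$, we write $\Gamma_C(v)$ for the neighborhood of $v$ and $\Delta(C)$ for the maximum degree. The \emph{codegree} of a pair $uv$ in $C$ is $|\Gamma_C(u)\cap\Gamma_C(v)|$. If $C$ has $N$ vertices, its \emph{density} is $2|C|/N^2$.

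Let $X$ be a sum of independent indicator variables. We use the following standard bounds (see~\cite{AS}). If $\E X\le\mu$, then $\PP(X\ge2\mu)\le\ee^{-\mu/3}$, and $\PP(X\ge r)\le\mu^r/r!$ for every positive integer $r$. If $\E X\ge\mu$, then $\PP(X\le\mu/2)\le\ee^{-\mu/8}$. We also use that half-spaces in $\mathbb R^d$ have VC-dimension $d+1$. By the Sauer--Shelah lemma, they cut out at most $(m+1)^{d+1}$ subsets of any $m$ points.

\subsection{Containers for triangle-free graphs}

The usual container theorem~\cite{BMS,ST} bounds the total number of triangles in a container. We need a bound for every edge, and we obtain it by leaving out a graph of small maximum degree. The proof is an algorithm in the style of Kleitman and Winston~\cite{KW}.

\begin{lemma}\label{lem:container}
Let $0<\eps<1$, let $D\ge4/\eps$ be an integer, and let $S$ be a set of size $N\ge D^2$. There is a family $\mathcal C(S)$ of graphs on $S$ such that\smallskip
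\begin{compactenum}[\rm (i)]
\item for every triangle-free graph $G$ on $S$, there is $C\in\mathcal C(S)$ with $\Delta(G\setminus C)<D$;
\item for every $C\in\mathcal C(S)$, each edge of $C$ has codegree at most $\eps N$ in $C$, and $C$ has density at most $(1+\eps)/2$;
\item $\log|\mathcal C(S)|\le\dfrac{4N^2}{\eps D}\log(N+2)$.
\end{compactenum}
\end{lemma}

\begin{proof}
Given $G$, we maintain a graph $A\supseteq G$ on $S$, starting with the complete graph. An edge of $A$ is \emph{heavy} if its codegree in $A$ exceeds $\eps N$. As long as some vertex $v$ is incident with $D$ heavy edges that belong to $G$, we perform the following round. Let $Y$ be the set of the other ends of $D$ such edges, and put
\[
W=\{w\in\Gamma_A(v):|\Gamma_A(w)\cap Y|\ge\eps D/2\},\qquad W'=W\cap\Gamma_G(v).
\]
Counting the common neighbors of $v$ and $y$ over $y\in Y$ gives $\eps ND<|W|D+N\cdot\eps D/2$, so $|W|>\eps N/2$. Delete from $A$ the edges $vw$ with $w\in W\setminus W'$, and all edges between $W'$ and $Y$. None of these is in $G$, because $W'\cup Y\subseteq\Gamma_G(v)$ and $G$ is triangle-free. The number of deleted edges is at least
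\[
|W\setminus W'|+\eps D|W'|/4\ge|W|.
\]
Hence there are at most $N/\eps$ rounds, and the sizes of the sets $W'$ add up to at most $2N^2/(\eps D)$. When no round is possible, let $C$ consist of the edges of $A$ that are not heavy. Let $\mathcal C(S)$ be the family of all graphs obtained in this way.

Property (i) and the codegree bound in (ii) hold by construction. The degrees of the two ends of an edge of $C$ add up to at most $(1+\eps)N$. Summing over the edges and using convexity, we get $4|C|^2/N\le(1+\eps)N|C|$, which is the density bound. Finally, $C$ is determined by the sequence of triples $(v,Y,W')$. This sequence can be written as a word over $S$ and one separator symbol, of length at most $(D+2)N/\eps+2N^2/(\eps D)\le4N^2/(\eps D)$. This gives (iii).
\end{proof}

We will restrict containers to exponentially smaller vertex sets. For this we replace them by graphs with a much shorter description.

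\begin{defi}[Sketch]
Fix $\eps>0$ and a positive integer $h$. A graph $\Lambda$ on $S$ is a \emph{sketch} if there is a map $\psi:S\to2^{[h]}$ such that distinct $u,v$ are adjacent exactly when $|\psi(u)\cap\psi(v)|\le2\eps h$.
\end{defi}

There are at most $2^{h|S|}$ sketches on $S$, and an induced subgraph of a sketch is a sketch.

\begin{lemma}\label{lem:sketch}
In the setting of Lemma~\ref{lem:container}, suppose that $\eps h\ge10\log N$. Then every $C\in\mathcal C(S)$ is contained in a sketch $\Lambda$ on $S$, each edge of which has codegree less than $4\eps N$ in $C$.
\end{lemma}

\begin{proof}
Choose $w_1,\dots,w_h\in S$ independently and uniformly, and put $\psi(v)=\{i:w_i\in\Gamma_C(v)\}$. An edge of $C$ fails to be in the resulting sketch with probability at most $\ee^{-\eps h/3}$. A pair of codegree at least $4\eps N$ is in the sketch with probability at most $\ee^{-\eps h/2}$. A union bound over the pairs finishes the proof.
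\end{proof}

\subsection{Templates and palettes}

To handle the containers of all colors at once, we use the language of~\cite{FOU}.

\begin{defi}[Template and palette]
A \emph{template} on $S$ with color set $[U]$ is a map $P:\binom S2\to2^{[U]}$, and $P(e)$ is the \emph{palette} of $e$. A sequence $(H_c)_{c\in[U]}$ of graphs on $S$ defines the template $P(e)=\{c:e\in H_c\}$. We write $\mathcal P(S)$ for the set of templates defined by sequences in which every $H_c$ is a member of $\mathcal C(S)$ or a sketch.
\end{defi}

\section{Proof of Theorem~\ref{thm:upper}}

Throughout this section, fix $0<\gamma<1/20$, let $k$ be sufficiently large, and set
\[
n=\lceil(\ee^{2\gamma}\beta)^k\rceil,\quad U=k^5,\quad B=\lfloor k^{2/3}\rfloor,\quad D=\lceil2^{k/2}\rceil,\quad\eps=\ee^{-B},\quad h=\lceil k^2/\eps\rceil.
\]
Then $n\le4^k$, and Lemmas~\ref{lem:container} and~\ref{lem:sketch} apply to every $S\subseteq[n]$ with $|S|\ge D^2$. All $o(\cdot)$ terms refer to $k\to\infty$ and are uniform in the sets and colorings considered.

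Each list will consist of a \emph{core}, assembled from blocks of $B$ colors, and some random colors. Suppose that the colors of a core are almost absent on a set $S$. Then the random colors must cover the edges of $S$, and this forces their containers to be dense. Dense containers have large neighborhoods. By intersecting such neighborhoods we find a large subset of $S$ on which one more block is almost absent. Once the core has slightly more than $k/2$ colors, the forced density exceeds $1/2$, which is impossible.

We start with the blocks. A family $\mathcal A\subseteq\binom{[U]}B$ is a \emph{threshold family} if it has the form $\{K:\prod_{c\in K}g(c)\ge a\}$, where $g:[U]\to[0,\infty)$ and $a>0$. It is \emph{simple} if it is the intersection of two, possibly equal, threshold families. Its \emph{density} is $|\mathcal A|/\binom UB$. The next lemma is a variant of the $\eps$-net theorem~\cite{HW}.

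\begin{lemma}\label{lem:blocks}
There are disjoint sets $\mathcal B_0,\dots,\mathcal B_k$ of \emph{blocks}, with $|\mathcal B_j|=Q_j:=\lceil k^{14}\ee^{2j}\rceil$, in which each block $b$ has a color set $K_b\in\binom{[U]}B$ and a vertex set $V_b\subseteq[n]$, such that the following holds. For every $0\le j\le k$ and every simple family $\mathcal A$ of density $\mu\ge\ee^{-j}$,\smallskip
\begin{compactenum}[\rm (i)]
\item for each $v\in[n]$, there is $b\in\mathcal B_j$ with $v\in V_b$ and $K_b\in\mathcal A$;
\item at most $2\mu Q_j$ blocks $b\in\mathcal B_j$ satisfy $K_b\in\mathcal A$.
\end{compactenum}\smallskip
Moreover, every pair of vertices lies in $V_b$ for at most $k^2$ blocks $b$.
\end{lemma}

\begin{proof}
For $b\in\mathcal B_j$, choose $K_b$ uniformly and put each vertex in $V_b$ with probability $Q_j^{-1/2}$, all choices being independent. In the definition of a threshold family, we may replace the zeros of $g$ by a tiny positive number and take logarithms. So threshold families are cut out by half-spaces from the indicator vectors in $\mathbb R^U$, and there are at most $U^{2B(U+1)}\le\exp(k^6)$ simple families.

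For given $j$, $\mathcal A$ and $v$, property (i) fails with probability at most $\exp(-\mu Q_j^{1/2})\le\exp(-k^7)$. Property (ii) fails with probability at most $\exp(-\mu Q_j/3)\le\exp(-k^7)$. The expected number of sets $V_b$ containing a given pair is $k+1$, so there are more than $k^2$ of them with probability at most $\exp(-k^2)$. A union bound completes the proof.
\end{proof}

Fix such blocks. For an edge $e$ of $K_n$, generate a random list as follows.\smallskip
\begin{compactenum}[\rm (1)]
\item Choose $t\in\{0,\dots,\lfloor k/B\rfloor\}$ uniformly. Choose $t$ blocks independently and uniformly among those with $e\subseteq V_b$, and let $K$ be the union of their color sets. If there are no such blocks, let $K=\varnothing$.
\item Delete each color of $K$ independently with probability $1/k$.
\item Add a uniformly random subset of $[U]\setminus K$ that brings the number of colors to $k$.
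\end{compactenum}\smallskip
For $X\subseteq[U]$, let $q_e(X)$ be the probability that this list is disjoint from $X$. Testing random lists against containers is the method of~\cite{ABKKS,ST}. We need the test to succeed on all large vertex sets at once.

\begin{lemma}\label{lem:lists}
There is a $k$-list assignment $L$ on $K_n$ with the following property. Let $S\subseteq[n]$ have size $N\ge D^2$, let $P\in\mathcal P(S)$, and let $F$ be a graph on $S$ with $\Delta(F)\le UD$. If $L(e)\cap P(e)\ne\varnothing$ for all $e\in\binom S2\setminus F$, then
\begin{equation}\label{eq:test}
\sum_{e\in\binom S2\setminus F}q_e(P(e))\le\ee^{3B}N^2/D.
\end{equation}
\end{lemma}

\begin{proof}
Generate the lists independently. Since $N\le DN\le N^2/D$, the logarithm of the number of triples $(S,P,F)$ with $|S|=N$ is at most
\[
N\log n+U\left(1+hN+\frac{4N^2}{\eps D}\log(N+2)\right)+UDN\log(N+1)\le\ee^{2B}N^2/D.
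\]
If a triple violates~\eqref{eq:test}, then all the lists outside $F$ meet their palettes with probability at most $\exp(-\ee^{3B}N^2/D)$. Summing over the triples and over $N$ gives a total less than $1$.
\end{proof}

Fix such an assignment $L$. Suppose, for a contradiction, that some $L$-coloring has no monochromatic triangle, and let $G_c$ be the class of color $c$.

\begin{defi}[Good set]
A set $S\subseteq[n]$ is \emph{$t$-good} if there are blocks $b_1,\dots,b_t$ with pairwise disjoint color sets, and a sketch $\Lambda_c$ on $S$ for each $c$ in the \emph{core} $K=K_{b_1}\cup\dots\cup K_{b_t}$, such that\smallskip
\begin{compactenum}[\rm (i)]
\item $S\subseteq V_{b_i}$ for every $i\in[t]$;
\item $\Delta(G_c[S]\setminus\Lambda_c)<D$ for every $c\in K$;
\item each pair in $S$ is an edge of $\Lambda_c$ for at most $t\sqrt k$ colors $c\in K$.
\end{compactenum}
\end{defi}

Note that $[n]$ is $0$-good. Given a $t$-good set $S$ with $|S|\ge D^2$, choose for each $c\notin K$ a graph $C_c\in\mathcal C(S)$ with $\Delta(G_c[S]\setminus C_c)<D$, and put $C_c=\varnothing$ for $c\in K$. Let $p(S)$ be the average of the densities of the graphs $C_c$ over $c\in[U]$. By Lemma~\ref{lem:container}(ii),
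\begin{equation}\label{eq:mantel}
p(S)\le(1+\eps)/2.
\end{equation}
The lists give a bound in the other direction.

\begin{lemma}\label{lem:density}
Let $S$ be $t$-good, with $|S|\ge D^2$ and $tB\le3k/5$. Then $p(S)\ge\rho(1-tB/k)-o(1)$.
\end{lemma}

\begin{proof}
Write $N=|S|$, $p=p(S)$ and $m=tB=|K|$, and note that $t\le k^{1/3}$. Let $H_c=\Lambda_c$ for $c\in K$ and $H_c=C_c$ otherwise. Let $P\in\mathcal P(S)$ be the corresponding template, and let $F=\bigcup_c(G_c[S]\setminus H_c)$. Then $\Delta(F)\le UD$, and the color of each $e\in\binom S2\setminus F$ lies in $L(e)\cap P(e)$. So~\eqref{eq:test} holds.

The average of $|P(e)\setminus K|$ over $e\in\binom S2$ is at most $(p+1/k)U$. By Markov's inequality, at least a $1/k$ fraction of the pairs satisfy $|P(e)\setminus K|\le(p+2/k)U$. As $|F|\le UDN\le UN^2/D$, at least $N^2/(3k)$ of these pairs lie outside $F$.

Fix such a pair $e$, and let $r=|P(e)\cap K|\le t\sqrt k\le k^{5/6}$. In the generation of the list of $e$, step (1) selects $b_1,\dots,b_t$ with probability at least $k^{-2t-1}$. Given this, step (2) deletes exactly the colors of $P(e)\cap K$ with probability at least $k^{-r}/4$. Step (3) then adds $k-m+r$ colors. Drawn one at a time, each of them avoids $P(e)$ with conditional probability at least $1-(|P(e)|+2k)/U\ge1-p-3/k$, which exceeds $1/3$ by~\eqref{eq:mantel}. Therefore
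\[
q_e(P(e))\ge\ee^{-o(k)}(1-p-3/k)^{k-m}.
\]
Now~\eqref{eq:test} gives $(1-p-3/k)^{k-m}\le\ee^{o(k)}2^{-k/2}$. Since $k-m\ge2k/5$, the lemma follows.
\end{proof}

If all the containers were regular of density $p$, then the intersection of $B$ random neighborhoods would contain a $p^B$ fraction of $S$ on average. In general some colors may be sparse, and each vertex may be isolated in many colors. The next lemma shows that a suitable block does almost as well as in the regular case. Its statement involves no regularity assumption.

\begin{lemma}\label{lem:select}
Let $S\subseteq[n]$ have size $N$, and let $(C_c)_{c\in[U]}$ be graphs on $S$ with average density $p\ge1/5$. If $C_c\ne\varnothing$, let $\pi_c(v)$ be the probability that $v$ is adjacent in $C_c$ to a random vertex chosen with probability proportional to its degree in $C_c$. If $C_c=\varnothing$, let $\pi_c(v)=0$. Then there is a block $b$ such that
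\[
\sum_{v\in S\cap V_b}\ \prod_{c\in K_b}\pi_c(v)\ge k^{-50}p^BN.
\]
\end{lemma}

\begin{proof}
Let $p_c$ be the density of $C_c$, let $d_c(v)=|\Gamma_{C_c}(v)|/N$, and let $\bar d(v)=\frac1U\sum_cd_c(v)$. Choose $v\in S$ with probability $\bar d(v)/(pN)$. Given $v$, choose $c_1,\dots,c_B$ independently, each equal to $c$ with probability $d_c(v)/(U\bar d(v))$. Define
\[
X=\sum_{i=1}^B\log\frac{d_{c_i}(v)}{\bar d(v)},\qquad Y=\sum_{i=1}^B\log\pi_{c_i}(v),\qquad Z=\sum_{i=1}^B\log\frac{p_{c_i}}p .
\]
All the numerators and denominators here, and the numbers $\pi_{c_i}(v)$, lie in $[1/(Un^2),1]$. Hence $|X|,|Y|,|Z|\le3kB\le k^2$. Also $X\le B\log U$, because $d_c(v)\le U\bar d(v)$.

\begin{claim}\label{claim:mean}
$\E[Y+Z-2X]\ge B\log p$.
\end{claim}

\begin{proof}
Let $c=c_1$, and let $w$ be a uniformly random neighbor of $v$ in $C_c$. Then $(c,v,w)$ is uniform among the triples with $vw\in C_c$, so $(c,v)$ and $(c,w)$ have the same distribution. Observe that
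\[
p_c\pi_c(v)=\frac1N\sum_{u\in\Gamma_{C_c}(v)}d_c(u)=d_c(v)\,\E[d_c(w)\mid c,v].
\]
By Jensen's inequality, $\E\log(p_c\pi_c(v))\ge\E\log d_c(v)+\E\log d_c(w)=2\,\E\log d_c(v)$. The convexity of $x\log x$ gives $\E\log\bar d(v)\ge\log p$. Thus
\[
\E[Y+Z-2X]\ge B\bigl(2\,\E\log\bar d(v)-\log p\bigr)\ge B\log p.\qedhere
\]
\end{proof}

Since $Y+Z-2X\le4k^2$, Claim~\ref{claim:mean} shows that $Y+Z-2X\ge B\log p-1$ with probability at least $1/(5k^2)$. For $i\ne i'$ we have $\PP(c_i=c_{i'}\mid v)\le1/(U\bar d(v))$, and so $\PP(c_i=c_{i'})\le1/(pU)$. Hence some color is repeated with probability at most $5B^2/U\le k^{-3}$. The triple $(\lfloor X\rfloor,\lfloor Y\rfloor,\lfloor Z\rfloor)$ takes at most $27k^6$ values. So there are integers $x,y,z$ with
\begin{equation}\label{eq:xyz}
y+z-2x\ge B\log p-3
\end{equation}
such that the following event $\mathcal E$ has probability at least $2k^{-10}$: the colors $c_1,\dots,c_B$ are distinct, and $(\lfloor X\rfloor,\lfloor Y\rfloor,\lfloor Z\rfloor)=(x,y,z)$.

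Let $S^*$ be the set of vertices $v$ with $\PP(\mathcal E\mid v)\ge k^{-10}$. The random vertex lies in $S^*$ with probability at least $k^{-10}$, and takes each value with probability at most $1/(pN)$. Hence $|S^*|\ge k^{-11}N$. For $v\in S^*$, consider the simple families
\[
\mathcal A=\Bigl\{K\in\tbinom{[U]}B:\prod_{c\in K}p_c\ge\ee^zp^B\Bigr\},\qquad
\mathcal A_v=\Bigl\{K\in\mathcal A:\prod_{c\in K}\pi_c(v)\ge\ee^y\Bigr\}.
\]
Given $v$, the event $\mathcal E$ implies $\{c_1,\dots,c_B\}\in\mathcal A_v$. A sequence $(c_1,\dots,c_B)$ has conditional probability $U^{-B}\ee^X$. So each member of $\mathcal A_v$ contributes at most $B!\,U^{-B}\ee^{x+1}\le\ee^{x+1}/\binom UB$ to $\PP(\mathcal E\mid v)$. It follows that $\mathcal A_v$, and hence $\mathcal A$, has density at least $\ee^{-j}$, where
\[
j=x+1+\lceil10\log k\rceil .
\]
We have $j\ge0$ because a density is at most $1$, and $j\le k$ because $x\le B\log U$.

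By Maclaurin's inequality, the average of $\prod_{c\in K}p_c$ over $K\in\binom{[U]}B$ is at most $p^B$. So $\mathcal A$ has density at most $\ee^{-z}$. By Lemma~\ref{lem:blocks}(ii), at most $2\ee^{-z}Q_j$ blocks $b\in\mathcal B_j$ have $K_b\in\mathcal A$. By Lemma~\ref{lem:blocks}(i), for every $v\in S^*$ one of these blocks satisfies $v\in V_b$ and $K_b\in\mathcal A_v$. Thus a single block $b$ does so for at least $\ee^z|S^*|/(2Q_j)$ vertices. Using $Q_j\le2\ee^4k^{34}\ee^{2x}$ and~\eqref{eq:xyz}, we conclude that
\[
\sum_{v\in S\cap V_b}\ \prod_{c\in K_b}\pi_c(v)\ge\frac{\ee^{y+z}|S^*|}{2Q_j}\ge k^{-50}p^BN.\qedhere
\]
\end{proof}

We now enlarge the core by one block, using dependent random choice (see~\cite{FS}).

\begin{lemma}\label{lem:step}
Let $S$ be $t$-good, with $|S|\ge D^2$ and $tB\le3k/5$. Then there is a $(t+1)$-good set $S'\subseteq S$ with
\[
|S'|\ge\ee^{-o(B)}\rho(1-tB/k)^B|S|.
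\]
\end{lemma}

\begin{proof}
Write $N=|S|$. Replace every $C_c$ of density less than $1/k$ by the empty graph. By Lemma~\ref{lem:density}, the average density $p$ is still at least $\rho(1-tB/k)-o(1)$. In particular $p\ge1/5$, since $\rho$ is decreasing and $\rho(1)>1/4$.

Let $b$ be given by Lemma~\ref{lem:select}. The sum in that lemma is positive, so $C_c\ne\varnothing$ for every $c\in K_b$. Hence $K_b$ is disjoint from the core, and each of these graphs is an original container of density at least $1/k$. For $c\in K_b$, let $\Lambda_c\supseteq C_c$ be the sketch from Lemma~\ref{lem:sketch}. Independently for each $c\in K_b$, choose $w_c\in S$ with probability proportional to its degree in $C_c$, and set
\[
S'=S\cap V_b\cap\bigcap_{c\in K_b}\Gamma_{C_c}(w_c).
\]
Then $\E|S'|\ge k^{-50}p^BN\ge2$.

The vertex $w_c$ takes each value with probability at most $k/N$. So if $uv\in\Lambda_c$, then $u$ and $v$ both lie in $\Gamma_{C_c}(w_c)$ with probability at most $4\eps k$. Call a pair \emph{bad} if it is an edge of $\Lambda_c$ for more than $\sqrt k$ colors $c\in K_b$. The probability that $S'$ contains a bad pair is at most
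\[
n^2(4\eps k)^{\sqrt k}=\exp\bigl(-(1+o(1))k^{7/6}\bigr)\le1/n.
\]
Since $|S'|\le n$, there is an outcome with no bad pair and $|S'|\ge\E|S'|-1\ge k^{-50}p^BN/2$. This set has the required size. It is $(t+1)$-good, with $b_{t+1}=b$ and with all sketches restricted to $S'$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:upper}}]
Let $t_0=\lceil(1/2+\gamma)k/B\rceil$, so that $t_0B\le3k/5$. Starting from $S_0=[n]$, apply Lemma~\ref{lem:step} repeatedly to obtain $t$-good sets $S_t$ for $t\le t_0$. To see that this is possible, suppose that $S_0,\dots,S_t$ have been constructed. Then
\[
\log|S_t|\ge\log n-B\sum_{i=0}^{t_0-1}\log\frac1{\rho(1-iB/k)}-o(k)
=\log n-k\int_{1/2-\gamma}^1\log\frac1{\rho(x)}\,dx-o(k).
\]
For $x\le1/2$ we have $\log(1/\rho(x))\le\log2<1$. By~\eqref{eq:beta} and the choice of $n$, it follows that $\log|S_t|\ge k\log2+\gamma k-o(k)$. So $|S_t|\ge D^2$, and the construction continues.

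Lemma~\ref{lem:density} now gives $p(S_{t_0})\ge\rho(1/2-\gamma)-o(1)$. As $\rho(1/2-\gamma)>1/2$, this contradicts~\eqref{eq:mantel}. Hence every $L$-coloring of $K_n$ has a monochromatic triangle, and $\Rl(K_3,k)\le n$. Letting $\gamma\to0$ proves the theorem.
\end{proof}

We also verify that $\beta<3.27$. The identity $1-\ee^{-u}=u\ee^{-u/2}\prod_{j\ge1}(1+u^2/(2\pi j)^2)$ and the bound $\log(1+y)\ge y-y^2/2$ for $y\ge0$ give
\[
-\log(1-\ee^{-u})\le-\log u+\frac u2-\frac{u^2}{24}+\frac{u^4}{2880}\qquad(u>0).
\]
Substituting $u=a/x$ with $a=(\log2)/2$ and integrating, we obtain
\[
\log\frac\beta2\le a-\frac12-\frac{\log a}2+\frac{23a^2}{24}+\frac{7a^4}{8640}<0.4916<\log1.635 .
\]

\section{Proof of Proposition~\ref{prop:family} and Theorem~\ref{thm:lower}}

\begin{proof}[{\bf Proof of Proposition~\ref{prop:family}}]
A union of $k$ graphs that are $s$-colorable is $s^k$-colorable. So equal lists give the upper bound.

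For the lower bound, let $n\le s^k$ and let $L$ be a $k$-list assignment on $K_n$. We give each vertex $v$ a label $\phi_c(v)\in[s]$ for every color $c$ that occurs in a list, treating the vertices one at a time. If the labels of $v$ are uniformly random, then for each earlier vertex $u$, the probability that $\phi_c(u)=\phi_c(v)$ for all $c\in L(uv)$ is $s^{-k}$. There are fewer than $s^k$ earlier vertices, so some choice avoids all of these events. Finally, give each edge $uv$ a color $c\in L(uv)$ with $\phi_c(u)\ne\phi_c(v)$. Then $\phi_c$ is a proper $s$-coloring of the class of color $c$.
\end{proof}

For Theorem~\ref{thm:lower}, we follow~\cite{FHLX} in assigning to each color an independent random blow-up of a triangle-free graph, here the five-cycle. Many edges will lie in none of the blow-ups of their list. To color them, we order the colors at random, in the spirit of random greedy coloring of hypergraphs~\cite{CK,Pluhar}. An edge that lies in many blow-ups will use an early color of its list, and any other edge will use a late one.

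For the rest of this section, let $k$ be sufficiently large, let $n\le\alpha^k\exp(-k^{2/3})$, and fix a $k$-list assignment $L$ on $K_n$. Put $M=\lceil\sqrt k\rceil$ and
\[
\omega_1=\frac9{25},\qquad\omega_2=\frac16,\qquad\omega_3=\Bigl(\frac\lambda5\Bigr)^3=\alpha^{-3}.
\]
Since $2.394<\lambda<2.395$, we have $\alpha>2.087$ and $0.109<\omega_3<0.11$. Two elements of $\mathbb Z_5$ are \emph{close} if their difference is $0$ or $\pm1$. The pairs that are not close form a five-cycle.

The first lemma measures how well each label in a triangle can be predicted from the other two, when some pairs of labels are known to be close.

\begin{lemma}\label{lem:five}
Let $J$ be a non-empty subset of $\{12,13,23\}$. There are functions $\mu_1,\mu_2,\mu_3:\mathbb Z_5^3\to[0,1]$ such that\smallskip
\begin{compactenum}[\rm (i)]
\item $\mu_i(a_1,a_2,a_3)$ is a probability distribution in $a_i$ whenever the other two coordinates are fixed;
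\item if $a_i$ and $a_j$ are close for every $ij\in J$, then $\prod_{i=1}^35\mu_i(a_1,a_2,a_3)\ge1/\omega_{|J|}$.
\end{compactenum}
\end{lemma}

\begin{proof}
Any distribution not specified below is uniform on $\mathbb Z_5$. By symmetry there are three cases.\smallskip

\noindent\textbf{Case 1: $J=\{12\}$.} Let $\mu_1$ be uniform on the three elements close to $a_2$, and let $\mu_2$ be uniform on the three elements close to $a_1$. The product in (ii) is $25/9$.\smallskip

\noindent\textbf{Case 2: $J=\{12,13\}$.} Let $\mu_1$ be uniform on the elements close to both $a_2$ and $a_3$. There are three of them if $a_2=a_3$, and one or two otherwise. If $a_3$ is close to $a_1$, let $\mu_2$ give mass $0.38$ to $a_3$ and mass $0.31$ to each of the other two elements close to $a_1$. Define $\mu_3$ symmetrically. Under the hypothesis of (ii),
\[
\mu_1\mu_2\mu_3\ge\min\{0.38^2/3,\ 0.31^2/2\}>0.048=6/125.
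\]

\noindent\textbf{Case 3: $J=\{12,13,23\}$.} If the other two coordinates both equal $a$, let $\mu_i$ give mass $1/\lambda$ to $a$ and mass $4/\lambda^3$ to each of $a\pm1$. This is a distribution because $\lambda^3=\lambda^2+8$. If the other two coordinates are distinct and close, let $\mu_i$ give mass $1/2$ to each of them. Three pairwise close elements take at most two values. If they take one value, then $\mu_1\mu_2\mu_3=\lambda^{-3}$. If they take two, then $\mu_1\mu_2\mu_3=(4/\lambda^3)\cdot\frac12\cdot\frac12=\lambda^{-3}$.
\end{proof}

For a triangle $T$ of $K_n$, let $L(T)$ be the union of its three lists. For $c\in L(T)$, let $J_T(c)$ be the set of edges of $T$ whose lists contain $c$. Given a linear order $\prec$ on the colors, call $c$ \emph{late} for $T$ if it lies in all three lists and is among the last $M$ colors of at least one of them. Define
\[
W(T,c)=\prod_{c'\in L(T),\ c'\prec c}\omega_{|J_T(c')|},\qquad W(T)=\sum_{c\text{ late for }T}W(T,c).
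\]

\begin{lemma}\label{lem:order}
There is an order $\prec$ for which $\sum_TW(T)\le k^{2M}\exp(-3k^{2/3})$.
\end{lemma}

\begin{proof}
Order the colors by independent uniform positions in $[0,1]$. Since $n^3\omega_3^k\le\exp(-3k^{2/3})$, it suffices to show that $\E W(T)\le k^{2M}\omega_3^k$ for each $T$.

Let $L_1,L_2,L_3$ be the lists of $T$, and write $j(c')=|J_T(c')|$. Fix $c\in L_1\cap L_2\cap L_3$, and condition on its position being $t$. Let $I$ be the indicator that $c$ is among the last $M$ colors of $L_1$. Then $I\le k^{M-r}$, where $r$ is the number of colors of $L_1$ after $c$. By independence,
\begin{equation}\label{eq:order}
\E[I\cdot W(T,c)\mid t]\le k^M\prod_{c'\in L_1\setminus\{c\}}\Bigl(t\omega_{j(c')}+\frac1k\Bigr)\prod_{c'\in L(T)\setminus L_1}\bigl(1-t+t\omega_{j(c')}\bigr).
\end{equation}
Let $z=1-t+t\omega_2=1-5t/6$. By convexity, $(1-t+t\omega_1)^2\le1-t+t\omega_1^2\le z$. So the factor of $c'$ in the second product is at most $z^{j(c')/2}$. The three lists have the same size, and therefore
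\[
\sum_{c'\in L(T)\setminus L_1}j(c')=|L_2\setminus L_1|+|L_3\setminus L_1|=|L_1\setminus L_2|+|L_1\setminus L_3|=\sum_{c'\in L_1\setminus\{c\}}(3-j(c')).
\]
Hence the right side of~\eqref{eq:order} is at most
\[
k^M\prod_{c'\in L_1\setminus\{c\}}\Bigl(t\omega_{j(c')}z^{(3-j(c'))/2}+\frac1k\Bigr).
\]
As $tz\le3/10$, we have
\[
t\omega_1z\le0.108<\omega_3,\qquad t\omega_2\sqrt z\le\omega_2\sqrt{tz}<0.1<\omega_3,\qquad t\omega_3\le\omega_3.
\]
Thus $\E[I\cdot W(T,c)]\le k^M(\omega_3+1/k)^{k-1}=O(k^M\omega_3^k)$. Summing over $c$ and over the three lists completes the proof.
\end{proof}

Fix such an order. Lemma~\ref{lem:order} bounds only the total weight, whereas we need a bound at every edge. We get one from the chain rule, as in the proof of Shearer's inequality~\cite{CGFS}.

\begin{lemma}\label{lem:split}
There are numbers $Y_e(T)\ge0$, for triangles $T$ and edges $e\in T$, such that
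\[
\sum_{T\ni e}Y_e(T)\le3\quad\text{for every }e,\qquad\prod_{e\in T}Y_e(T)\ge k^{-2M}\exp(3k^{2/3})\,W(T)\quad\text{for every }T.
\]
\end{lemma}

\begin{proof}
We may assume that $W$ is not identically zero. Choose a random triangle with probability proportional to $W$, and let $v_1<v_2<v_3$ be its vertices. For a triangle $T$ on vertices $x<y<z$, put
\[
Y_{yz}(T)=\PP(v_1=x),\quad Y_{xz}(T)=\PP(v_2=y\mid v_1=x),\quad Y_{xy}(T)=\PP(v_3=z\mid v_1=x,\ v_2=y),
\]
where undefined conditional probabilities are taken to be zero. The product is $W(T)/\sum_{T'}W(T')$, so the second inequality follows from Lemma~\ref{lem:order}. A fixed edge can play each of the three roles, and its values in each role add up to at most $1$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:lower}}]
We must find an $L$-coloring with no monochromatic triangle. Choose labels $\phi_c(v)\in\mathbb Z_5$ independently and uniformly, for all colors $c$ and vertices $v$. Say that $c$ \emph{covers} $uv$ if $\phi_c(u)$ and $\phi_c(v)$ are not close. No color covers all three edges of a triangle.

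If at least $M$ colors of $L(e)$ cover $e$, let $L'(e)$ consist of the first $M$ of them. Otherwise, let $L'(e)$ consist of the last $M$ colors of $L(e)$. In both cases,
\begin{equation}\label{eq:few}
\text{if $c\in L'(e)$, then fewer than $M$ colors $c'\prec c$ of $L(e)$ cover $e$.}
\end{equation}
We will color each edge $e$ from $L'(e)$. Call a triangle \emph{dangerous} if its three lists $L'(e)$ have a common color. Only dangerous triangles can become monochromatic.

Let $T$ be a triangle on vertices $v_1,v_2,v_3$, and let $e$ be its edge opposite to $v_i$. For $c'\in L(T)$, apply Lemma~\ref{lem:five} to the set of pairs corresponding to $J_T(c')$, and let $\mu_{e,c'}$ be the value of $\mu_i$ at $(\phi_{c'}(v_1),\phi_{c'}(v_2),\phi_{c'}(v_3))$. Define
\[
X_e(T)=\sum_{c\text{ late for }T}\ \prod_{c'\in L(T),\ c'\prec c}\Bigl(5\mu_{e,c'}+\frac1k\Bigr).
\]
This depends only on the labels of the vertices of $T$. By Lemma~\ref{lem:five}(i), its expectation given all the labels of the two ends of $e$ is at most $k(1+1/k)^{3k}\le\ee^3k$. Say that $T$ is \emph{charged} to $e$ if $X_e(T)Y_e(T)\ge\exp(k^{2/3}/2)$.

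\begin{claim}\label{claim:charged}
Every dangerous triangle is charged to at least one of its edges.
\end{claim}

\begin{proof}
Let $c$ lie in $L'(e)$ for all three edges $e$ of $T$. Some edge of $T$ is not covered by $c$, and for this edge $L'(e)$ consists of the last $M$ colors of $L(e)$. So $c$ is late for $T$.

By~\eqref{eq:few}, all but at most $3M$ of the colors $c'\prec c$ in $L(T)$ cover no edge of $J_T(c')$. For these colors, Lemma~\ref{lem:five}(ii) gives $\prod_{e\in T}(5\mu_{e,c'}+1/k)\ge1/\omega_{|J_T(c')|}$. For the remaining colors, this product is at least $k^{-3}\ge k^{-3}\omega_3/\omega_{|J_T(c')|}$. Hence
\[
\prod_{e\in T}X_e(T)\ge\frac{(k^{-3}\omega_3)^{3M}}{W(T,c)}\ge\frac{k^{-10M}}{W(T)}.
\]
By Lemma~\ref{lem:split}, $\prod_{e\in T}X_e(T)Y_e(T)\ge k^{-12M}\exp(3k^{2/3})\ge\exp(2k^{2/3})$, and the claim follows.
\end{proof}

\begin{claim}\label{claim:few}
With positive probability, fewer than $M/3$ triangles are charged to each edge.
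\end{claim}

\begin{proof}
Fix $e$, and condition on all the labels of its two ends. The triangles containing $e$ have distinct third vertices, so they are charged to $e$ independently. By Markov's inequality and Lemma~\ref{lem:split}, the expected number charged to $e$ is at most
\[
3\ee^3k\exp(-k^{2/3}/2)\le\exp(-k^{2/3}/3).
\]
So at least $M/3$ of them are charged to $e$ with probability at most $\exp(-k^{2/3}M/9)\le\exp(-k^{7/6}/9)$. This is less than $n^{-2}$, and a union bound over $e$ finishes the proof.
\end{proof}

Fix labels as in Claim~\ref{claim:few}. By Claim~\ref{claim:charged}, every non-empty set $E'$ of edges contains fewer than $M|E'|/3$ dangerous triangles. So some edge of $E'$ lies in fewer than $M$ of them. Removing such edges one at a time and reversing the order, we arrange the edges of $K_n$ so that each is the last edge of fewer than $M$ dangerous triangles.

Color the edges greedily in this order. When $e$ is reached, each dangerous triangle whose last edge is $e$ forbids at most one color. Since $|L'(e)|=M$, a color is available. The resulting $L$-coloring has no monochromatic triangle.
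\end{proof}

Corollary~\ref{cor:main} follows from Theorems~\ref{thm:upper} and~\ref{thm:lower}, since $\alpha>2.087$ and $\beta<3.27$.

\section{Concluding Remarks}

We have shown that every limit point of $\Rl(K_3,k)^{1/k}$ lies in $[\alpha,\beta]$. The main problem left open is to close this gap, or at least to prove that the limit exists. We have no reason to believe that either endpoint is the true value.

Theorem~\ref{thm:lower} applies to every graph that contains a triangle. It therefore improves the bound $2^k/\ee$ of~\cite{FHLX} for all such graphs of chromatic number three. It says nothing about longer odd cycles, because a blow-up of the five-cycle contains them. By Proposition~\ref{prop:family}, forbidding all odd cycles at once gives exactly $2^k+1$. It would be interesting to decide whether $\Rl(C_5,k)=(2+o(1))^k$.

One can also replace $K_n$ by an arbitrary host graph of maximum degree $n$, which leads to the list degree Ramsey number of~\cite{FHLX}. Theorem~\ref{thm:upper} gives an upper bound there as well. Our lower bound does not carry over, since Lemma~\ref{lem:order} sums over all triangles of the host graph. We do not know whether the base is larger than $2$ in that setting.

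\end{document}
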